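# One fixed point and one limit: a short existence proof for non-variational systems with free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj, Jeon and Shahgholian proved that a two-component singular system with free boundaries has a solution whenever its scalar operators have solvability, comparison and convergence properties. Their proof uses an alternating iteration and three nested limits. We prove the same theorem, in its elliptic and parabolic forms at once, with no iteration and one limit. Adding a small multiple of the integral of the other component to each coefficient makes every choice of scalar solutions monotone. A pointwise supremum then solves the regularized system exactly. The argument also covers a class of systems with arbitrarily many components.

## 1. Known results and what is new

The main result of El Hajj, Jeon and Shahgholian [1] is their existence "meta-theorem": Theorem 1 there is the elliptic form and Theorem 7 the parabolic form. Related systems were treated under radial symmetry by El Hajj and Shahgholian (see the account in [1]) and by Khademloo [2]. To my knowledge, [1] contains the only previous proof of the meta-theorem.

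The difficulty is that the scalar problems are not assumed to have unique solutions, so a scalar solution map need not be continuous. Moreover, comparison is assumed only for coefficients that are *strictly* ordered at every point.

The proof in [1] regularizes the nonlinearities and solves the two equations alternately. At step $j$ it adds $\varepsilon\sigma_j$ and $\varepsilon\tau_j$ to the coefficients, where $\sigma_j$ strictly decreases and $\tau_j$ strictly increases. An induction shows that the iterates are monotone. One then lets $j\to\infty$, next lets $\varepsilon\to0$, and finally removes the regularization. Each of these three limits needs a compactness argument, the convergence hypothesis and a check of the boundary values.

**What is new.** We replace the coefficient $f\,k(z)$, where $z$ is the other component, by

$$
f\,k(z)+\frac1n\Big(1+\int z\Big).
$$

Increasing a continuous function $z$ *somewhere* now increases the coefficient strictly *everywhere*. Thus any choice of scalar solutions reverses order, and a supremum gives an exact fixed point. This removes the iteration, the induction, both auxiliary sequences, the intermediate existence result [1, Proposition 1], and two of the three limits. The only theorem we quote is Arzelà–Ascoli.

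Section 4 extends the result to a class of systems with more than two components. This partly answers a question in [1, Section 4].

**Credit.** The supremum argument is that of Knaster and Tarski [3, 4], and we give it in full. Composing two order-reversing maps is a familiar device in game theory [5], as is the principle that strict monotonicity makes every selection monotone [6]. Tarski's theorem has been applied to other elliptic systems, for example by Jerome [7]. The barriers and the growth estimate enter our final limit as they do in [1].

The paper [1] also checks the hypotheses of its theorem for particular operators and studies coincidence sets. Those separate results are neither used nor reproved here.

## 2. The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded domain, and write $\mathbb R_+=[0,\infty)$. We treat two settings together.

- **Elliptic:** $D=\Omega$, $\Gamma=\partial\Omega$, $P=\mathcal L$, and $Q_r(x)=B_r(x)$.
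- **Parabolic:** $D=\Omega\times(-T,0]$, $\Gamma$ is the parabolic boundary, $P=\mathcal L-\partial_t$, and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$.

In both cases $D\cup\Gamma=\overline D$ is compact. We write $\operatorname{dist}$ for the Euclidean or the parabolic distance, and $\nabla$ for the spatial gradient. Boundary values are attained continuously, and free boundaries are taken relative to $D$.

Given $a\in(-1,1)$ and $C^0,M_0>0$, consider the following classes of functions $\mathbb R\to\mathbb R_+$.

- $h\in\mathcal H$ if $h$ vanishes on $(-\infty,0]$, is positive and continuous on $(0,\infty)$, satisfies $h(t)\le C^0t^a$ on $(0,M_0)$, and is bounded on $[M_0,\infty)$.
- $\tilde h\in\widetilde{\mathcal H}$ if $\tilde h$ is bounded and Lipschitz and, for some $c>0$, vanishes on $(-\infty,c]$ and satisfies $0<\tilde h(t)\le C^0t^a+2$ for $t>c$.
- $k\in\mathcal K$ if $k$ is continuous, nondecreasing, and vanishes on $(-\infty,0]$.

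The constants may differ from one equation to the other.

Let $\mathcal F$ be a class of nonnegative functions on $D$. For $g\in C(\Gamma;\mathbb R_+)$, $f\in L^\infty(D;\mathbb R_+)$ and $\tilde h\in\widetilde{\mathcal H}$, consider the scalar problem

$$
Pw=f\,\tilde h(w)\ \text{ in }D,\qquad w=g\ \text{ on }\Gamma. \tag{1}
$$

As in [1], the notion of solution is left unspecified. The following hypotheses are (PE1)–(PE3), respectively (PP1)–(PP3), of [1].

**(P1) Solvability.** Problem (1) has a solution $w\in\mathcal F$ such that, for every compact $K\subset D$, all $\xi,\eta\in K$ and all $r>0$,

$$
|w(\xi)-w(\eta)|\le\rho\big(\operatorname{dist}(\xi,\eta)\big), \tag{2}
$$

$$
\sup_{Q_r(\xi)\cap K}w\le C\big(r^{1+\alpha}+w(\xi)\big). \tag{3}
$$

Here $\rho$ is a modulus of continuity, $C>0$ and $\alpha\in(0,1)$, and these may depend on $K$. Moreover, $w\ge w_*$ in $D$ for a function $w_*$ with $w_*=g$ on $\Gamma$. The objects $\rho,C,\alpha,w_*$ may depend on the fixed data, including $g$, the singular nonlinearity $h$ and its constants. They depend on $f$ only through a bound for $\|f\|_\infty$, and they do not depend on the regularization $\tilde h$.

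**(P2) Strict comparison.** Let $w,w'$ solve (1) with the same $g,\tilde h$ and with coefficients $f,f'$. If $f<f'$ in $D$, then $w\ge w'$ in $D$.

**(P3) Convergence.** Let $w_n\in\mathcal F$ satisfy $Pw_n=f^n\tilde h^n(w_n)$ in $\{w_n>0\}$ and $w_n=g$ on $\Gamma$, where $\tilde h^n\in\widetilde{\mathcal H}$ and the $f^n\ge0$ are bounded in $L^\infty(D)$. Suppose that $f^n\to f$ and $w_n\to w\in C(D)$ locally uniformly in $D$, and that $\tilde h^n\to\hat h\in\mathcal H\cup\widetilde{\mathcal H}$ locally uniformly on $(0,\infty)$. Then $w\in\mathcal F$ and $Pw=f\hat h(w)$ in $\{w>0\}$.

**Theorem 1** ([1, Theorems 1 and 7]). *For $i=1,2$, let $P_i$ satisfy* (P1)–(P3) *in a class $\mathcal F^i$. Let $g_i\in C(\Gamma;\mathbb R_+)$, $f_i\in L^\infty(D;\mathbb R_+)$, $h_i\in\mathcal H$ and $k_i\in\mathcal K$. Then there is a pair $(u,v)\in\mathcal F^1\times\mathcal F^2$ with*

$$
\begin{cases}
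P_1u=f_1\,k_1(v)\,h_1(u)&\text{in }D\cap\{u>0\},\\
P_2v=f_2\,k_2(u)\,h_2(v)&\text{in }D\cap\{v>0\},\\
u=g_1,\quad v=g_2&\text{on }\Gamma,\\
u=|\nabla u|=0&\text{on }D\cap\partial\{u>0\},\\
v=|\nabla v|=0&\text{on }D\cap\partial\{v>0\}.
\end{cases} \tag{4}
$$

In [1] the $g_i$ are also assumed to be bounded away from zero. The proof below does not need this, and it uses the hypotheses on $P_i$ only for $g=g_i$.

## 3. Proof of Theorem 1

### Step 0. Regularization

We need functions $h_i^n\in\widetilde{\mathcal H}$ with $h_i^n\to h_i$ locally uniformly on $(0,\infty)$. Their existence is taken for granted in [1]; here is a construction.

Replacing $(f_i,h_i)$ by $(f_i/\theta,\theta h_i)$ with $\theta>0$ small does not change (4). So we may assume $h_i(t)\le C^0t^a+2$ for all $t>0$. Take the classical inf-convolution

$$
h_i^n(t)=\inf_{s\in\mathbb R}\big\{h_i(s)\mathbf 1_{\{s>1/n\}}+n|t-s|\big\}.
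$$

It is $n$-Lipschitz and lies between $0$ and the bounded function $h_i\mathbf 1_{(1/n,\infty)}$. Also,

$$
h_i^n(t)\ge\min\Big\{n\delta,\ \min_{|s-t|\le\delta}h_i(s)\Big\}\qquad\text{if }0<\delta<t-\tfrac1n .
$$

These bounds give positivity on $(1/n,\infty)$ and the required convergence.

### Step 1. Order-reversing solution maps

By (P1) with $f=0$, there is a solution $w_i^*$ of $P_iw_i^*=0$ with $w_i^*=g_i$ on $\Gamma$. It is continuous on $\overline D$, so we can fix a constant $M$ with $w_1^*,w_2^*\le M$. Let $X$ be the set of continuous functions $D\to[0,M]$, ordered pointwise. For $z\in X$ and $n\ge1$, put

$$
c_i^n[z]=f_i\,k_i(z)+\frac1n\Big(1+\int_D z\Big).
$$

These coefficients are positive and at most $\|f_i\|_\infty k_i(M)+1+M|D|$. For each $i,n,z$, choose one solution $w=S_i^nz$, furnished by (P1), of

$$
P_iw=c_i^n[z]\,h_i^n(w)\ \text{ in }D,\qquad w=g_i\ \text{ on }\Gamma.
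$$

By (P1), the functions $S_i^nz$ satisfy (2) and (3) uniformly in $n$ and $z$, and have a common lower barrier $w_{i*}$. By (P2), applied to the coefficients $0<c_i^n[z]$, they lie below $w_i^*$. Thus

$$
w_{i*}\le S_i^nz\le w_i^*\ \text{ in }D,\qquad w_{i*}=w_i^*=g_i\ \text{ on }\Gamma. \tag{5}
$$

Since $S_i^nz$ is also nonnegative and continuous, $S_i^n$ maps $X$ into $X$.

*The map $S_i^n$ reverses order.* Let $z\le z'$ in $X$. If $z=z'$, then $S_i^nz=S_i^nz'$. Otherwise $\int_Dz<\int_Dz'$, by continuity. Since $f_ik_i(z)\le f_ik_i(z')$, we get $c_i^n[z]<c_i^n[z']$ throughout $D$. Hence $S_i^nz\ge S_i^nz'$ by (P2).

### Step 2. The fixed point

Fix $n$. The map $\Phi=S_2^n\circ S_1^n:X\to X$ preserves order. Define

$$
A=\{z\in X:\ z\le\Phi z\},\qquad v_n(\xi)=\sup_{z\in A}\,(\Phi z)(\xi).
$$

The set $A$ contains $0$. The functions $\Phi z$ take values in $[0,M]$ and satisfy (2) with a common modulus. Their supremum inherits both properties, so $v_n\in X$.

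For $z\in A$ we have $z\le\Phi z\le v_n$, and therefore $\Phi z\le\Phi v_n$. Taking the supremum gives $v_n\le\Phi v_n$. Thus $v_n\in A$, and the definition of $v_n$ gives $\Phi v_n\le v_n$. Hence $\Phi v_n=v_n$.

Put $u_n=S_1^nv_n$. Then $v_n=S_2^nu_n$, so

$$
P_1u_n=c_1^n[v_n]\,h_1^n(u_n),\qquad P_2v_n=c_2^n[u_n]\,h_2^n(v_n)\qquad\text{in }D, \tag{6}
$$

with $u_n=g_1$ and $v_n=g_2$ on $\Gamma$.

### Step 3. The limit

By (2) and Arzelà–Ascoli, a subsequence of $(u_n,v_n)$ converges locally uniformly in $D$ to some $(u,v)\in X\times X$. The functions $k_i$ are uniformly continuous on $[0,M]$, and the added terms in the coefficients are at most $(1+M|D|)/n$. Hence, along the subsequence,

$$
c_1^n[v_n]\to f_1k_1(v),\qquad c_2^n[u_n]\to f_2k_2(u)\qquad\text{locally uniformly in }D.
$$

Applying (P3) to (6) gives $(u,v)\in\mathcal F^1\times\mathcal F^2$ and the two differential equations in (4).

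The bounds (5) pass to the limit, so $u=g_1$ and $v=g_2$ on $\Gamma$.

Finally, let $\xi\in D\cap\partial\{u>0\}$. Then $u(\xi)=0$ by continuity. Let $K$ be a compact neighbourhood of $\xi$ in $D$. Passing to the limit in (3) gives $0\le u\le Cr^{1+\alpha}$ on $Q_r(\xi)$ for all small $r$. Therefore the spatial gradient of $u$ exists at $\xi$ and vanishes. The same argument applies to $v$. ∎

**Remark.** The proof applies (P2) and (P3) only to solutions furnished by (P1). It is therefore enough to check them for a preferred family of solutions, such as maximal solutions or energy minimizers. That family need not be closed under limits. The proof in [1] also applies (P3) to limits of such solutions, and to limits of those limits.

## 4. More than two components

The same proof works when the components split into two groups, with competition between the groups and cooperation within each. The order used below is standard for monotone systems [8].

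**Theorem 2.** *For $i=1,\dots,m$, let $P_i,\mathcal F^i,f_i,g_i,h_i$ be as in Theorem 1, and let $s_i\in\{1,-1\}$. Let $k_i:\mathbb R_+^m\to\mathbb R_+$ be continuous. Suppose that $k_i$ is nondecreasing in its $j$-th variable when $s_j\ne s_i$, and nonincreasing in that variable when $s_j=s_i$. Then there are $u_i\in\mathcal F^i$ such that*

$$
P_iu_i=f_i\,k_i(u_1,\dots,u_m)\,h_i(u_i)\quad\text{in }D\cap\{u_i>0\},
$$

*with $u_i=g_i$ on $\Gamma$ and $u_i=|\nabla u_i|=0$ on $D\cap\partial\{u_i>0\}$.*

*Proof.* Define $h_i^n$, $M$ and $X$ as before, now using all $m$ equations. Order $X^m$ by declaring $z\preceq z'$ when $s_jz_j\le s_jz_j'$ for every $j$. Put

$$
I(z)=\sum_{j=1}^m s_j\int_Dz_j,\qquad c_i^n[z]=f_i\,k_i(z)+\frac1n\,e^{-s_iI(z)}.
$$

These coefficients are positive and uniformly bounded. Fix $n$, and let $\Phi_iz$ be a solution furnished by (P1) for $P_i$ with data $c_i^n[z]$, $h_i^n$, $g_i$. As in Step 1, $\Phi=(\Phi_1,\dots,\Phi_m)$ maps $X^m$ into itself, and (2), (3) and (5) hold uniformly in $n$ and $z$.

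If $z\preceq z'$ and $z\ne z'$, then $I(z)<I(z')$ and $s_ik_i(z)\ge s_ik_i(z')$. Hence $s_ic_i^n[z]>s_ic_i^n[z']$ throughout $D$, and (P2) gives $s_i\Phi_iz\le s_i\Phi_iz'$. So $\Phi$ preserves $\preceq$.

The set $A=\{z\in X^m:z\preceq\Phi z\}$ contains the least element of $X^m$, whose $j$-th component is $0$ if $s_j=1$ and $M$ if $s_j=-1$. By (2), the set $\Phi(A)$ has a least upper bound in $X^m$, with components $s_j\sup_{z\in A}s_j\Phi_jz$. The argument of Step 2 shows that this bound is a fixed point of $\Phi$.

The added terms in the coefficients are at most $e^{mM|D|}/n$, so Step 3 applies to each component. ∎

Theorem 2 covers nondecreasing couplings along any bipartite interaction graph, such as a tree or an even cycle. It does not cover three mutually competing components.

## References

1. L. El Hajj, S. Jeon and H. Shahgholian, *Existence theory for non-variational systems with free boundaries*, arXiv:2607.16767 (2026).
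2. S. Khademloo, *A free boundary problem for quasilinear systems with mixed variable exponent*, arXiv:2608.22305 (2026).
3. B. Knaster, *Un théorème sur les fonctions d'ensembles*, Ann. Soc. Polon. Math. 6 (1928), 133–134.
4. A. Tarski, *A lattice-theoretical fixpoint theorem and its applications*, Pacific J. Math. 5 (1955), 285–309.
5. X. Vives, *Nash equilibrium with strategic complementarities*, J. Math. Econom. 19 (1990), 305–321.
6. P. Milgrom and C. Shannon, *Monotone comparative statics*, Econometrica 62 (1994), 157–180.
7. J. W. Jerome, *A trapping principle for discontinuous elliptic systems of mixed monotone type*, J. Math. Anal. Appl. 262 (2001).
8. H. L. Smith, *Systems of ordinary differential equations which generate an order preserving flow. A survey of results*, SIAM Rev. 30 (1988), 87–113.
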